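\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\freiman}{Fre\u{\i}man}
\title{A short route to a low-dimensional piece of a set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manners proved that a finite set $A \subseteq \ZZ$ with additive energy at least
$|A|^3/K$ has a subset of density $\exp(-O(\log^2 K))$ and \freiman{} dimension
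$O(\log K)$. We give a short elementary proof, with explicit constants: a subset
maximizing $E(X)/|X|^{3-\eps}$ already works. The proof has no iteration and no
case analysis, and uses neither higher Gowers norms, entropy nor any inverse
theorem.

An independent appendix reaches polynomial density by another method, without
the Polynomial \freiman{}--Ruzsa theorem over $\FF_2^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and statements}

Theorems of \freiman{} type describe sets of integers whose sumset is small, or
whose additive energy
\[
  E(A) = \#\{(a_1,a_2,a_3,a_4) \in A^4 \colon a_1+a_2=a_3+a_4\}
\]
is large. One of the most basic things they tell us is that much of such a set
has low dimension, in the following sense.

\begin{definition}
A \emph{\freiman{} isomorphism} is a bijection $\phi$ between subsets of abelian
groups such that $a_1+a_2=a_3+a_4$ holds exactly when
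$\phi(a_1)+\phi(a_2)=\phi(a_3)+\phi(a_4)$. The \emph{\freiman{} dimension}
$\dim(X)$ of a finite non-empty set $X \subseteq \ZZ$ is the greatest $d \ge 0$
for which $X$ is \freiman{} isomorphic to a subset of $\ZZ^d$ whose affine span
is $\RR^d$.
\end{definition}

Our purpose is to give a simple proof of the main result of Manners
\cite[Theorem 1.5]{manners}, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $K \ge 2$, and let $A \subseteq \ZZ$ be a finite non-empty set with
$E(A) \ge |A|^3/K$. Then some $X \subseteq A$ satisfies
\[
  \dim(X) \le 4\log_2 K + 30
  \qquad\text{and}\qquad
  |X| \ge K^{-100 \log_2 K}\,|A| .
\]
\end{theorem}

The assumption $K \ge 2$ loses nothing; see Remark \ref{rem:small}.

The proof in \cite{manners} is an increment argument for the $U^3$-norm, with
three cases at each step. It relies on an inequality of Shkredov
\cite{shkredov-energies} comparing the $U^2$- and $U^3$-norms, and on the
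Eisner--Tao classification of functions with nearly maximal $U^3$-norm
\cite{eisner-tao}. Green, Manners and Tao \cite[Section 7]{gmt} found a shorter
proof, stated for small doubling and affine dimension. It uses the entropic
Ruzsa calculus and an inverse theorem for very small entropic distance, and one
needs the Balog--Szemer\'edi--Gowers theorem to apply it under a hypothesis on
energy. The proof below needs only the inequalities of H\"older and AM--GM, and
Parseval's identity.

Manners also conjectured that the density can be made polynomial
\cite[Conjecture 1.4]{manners}. This is now known: \cite{gmt} reduces the
problem to the Polynomial \freiman{}--Ruzsa conjecture over $\FF_2^n$, which
Gowers, Green, Manners and Tao proved in \cite{ggmt}. As a supplement we give a
direct proof of this too.

\begin{theorem}\label{thm:poly}
If $A \subseteq \ZZ$ is finite and non-empty and $|A+A| \le K|A|$, then some
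$X \subseteq A$ satisfies $\dim(X) \le 160 \log K + 1$ and
$|X| \ge K^{-100}|A|$.
\end{theorem}

\subsection{Outline of the proof}

For Theorem \ref{thm:main}, take $\eps$ of order $1/\log K$ and let
$X \subseteq A$ maximize $E(X)/|X|^{3-\eps}$. This set is automatically large
enough. Realize it in $\ZZ^d$, where $d=\dim(X)$, and divide it into residue
classes modulo $2$. Call a class large if it holds more than a proportion
$\tau = (64K)^{-4}$ of $X$, and small otherwise.
\begin{itemize}
  \item The small classes together have little energy, by a direct count.
  \item By maximality, each non-trivial character of $\FF_2^d$ splits $X$
    almost evenly.
  \item By maximality again and Parseval's identity, the large classes then have
    little energy too, unless $2^d \ll 1/\tau$.
\end{itemize}
The energy of $X$ has to come from somewhere, so $2^d \ll K^4$.

Reduction modulo $2$, the comparison of a set with its fibers, and the
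separation of large and small classes all come from \cite{manners}. Choosing a
subset whose own subsets have controlled energy is in the spirit of Shkredov's
connected sets \cite{shkredov-doubling} and of the penalized minimization in
\cite{ggmt}. The main new point is that the last two steps above, which look at
one character at a time, replace the inverse theorems of the earlier proofs.

\subsection{Layout of the paper}

Section \ref{sec:mod2} treats the small classes. Section \ref{sec:extremal}
carries out the other two steps and finishes the proof of Theorem
\ref{thm:main}. Appendix \ref{app:poly} proves Theorem \ref{thm:poly}; nothing
in the main argument depends on it.

\subsection{Notation}

Logarithms are natural unless a base is shown, and $\FF_2^d = \ZZ^d/2\ZZ^d$. For
$f \colon \FF_2^d \to \RR$ we put
$\widehat f(\xi) = \sum_\omega f(\omega)(-1)^{\xi\cdot\omega}$.

For finite sets $Y_i \subseteq \ZZ^d$, let $E(Y_1,Y_2,Y_3,Y_4)$ count the
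solutions of $y_1+y_2=y_3+y_4$ with $y_i \in Y_i$. Since $E(Y)^{1/4}$ is the
$L^4$-norm of the Fourier transform of $1_Y$ on $(\RR/\ZZ)^d$, H\"older's
inequality and the triangle inequality give
\begin{equation}\label{eq:holder}
  E(Y_1,Y_2,Y_3,Y_4) \le \prod_{i=1}^4 E(Y_i)^{1/4},
  \qquad
  E(Y \sqcup Y')^{1/4} \le E(Y)^{1/4} + E(Y')^{1/4} .
\end{equation}

\section{Reduction modulo $2$ and popular sums}\label{sec:mod2}

A set that is spread thinly over the residue classes modulo $2$ has small
energy. In \cite[Section 2]{manners} this principle is obtained through the
$U^3$-norm. Up to a constant, it can be seen by counting.

\begin{proposition}\label{prop:small}
Let $\lambda, n > 0$. Suppose $Y \subseteq \ZZ^d$ has at most $n$ elements, and
at most $\lambda^4 n$ in each residue class modulo $2$. Then
$E(Y) \le 4\lambda n^3$.
\end{proposition}

\begin{proof}
Let $r_\pm(t)$ count the pairs $(y,y') \in Y^2$ with $y \pm y' = t$. Call $t$ a
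\emph{popular sum} if $r_+(t) \ge \lambda n$, and a \emph{popular difference} if
$r_-(t) \ge \lambda n$. There are at most $n/\lambda$ popular differences. At
most $n \cdot \lambda^4 n$ pairs have their sum in any given residue class, so
each class contains at most $\lambda^3 n$ popular sums.

To a solution of $y_1+y_2=y_3+y_4$ in $Y$ attach
\[
  s = y_1+y_2, \qquad h = y_3-y_1, \qquad k = y_4-y_1 .
\]
Then $s-h-k = 2y_1$. Hence $(s,h,k)$ determines the solution, and
$s \equiv h+k \pmod 2$. The number of solutions with $s,h,k$ all popular is
therefore at most $(n/\lambda)^2 \cdot \lambda^3 n = \lambda n^3$.

The number with $s$ unpopular is the sum of $r_+(s)^2$ over unpopular $s$, which
is at most $\lambda n \cdot n^2$. The same bound holds for each of $h$ and $k$,
using $r_-$. Adding the four bounds gives the result.
\end{proof}

\section{Extremal sets}\label{sec:extremal}

Throughout this section $0 < \eps \le 1/9$. We consider a finite set
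$X \subseteq \ZZ^d$ that contains $0$, generates $\ZZ^d$ as a group, and
satisfies
\begin{equation}\label{eq:extremal}
  E(Y) \le (|Y|/|X|)^{3-\eps} E(X) \qquad \text{for all } Y \subseteq X .
\end{equation}
Let $X_\omega$ be the part of $X$ in the class $\omega \in \FF_2^d$, and put
$\mu(\omega) = |X_\omega|/|X|$. By \eqref{eq:holder} and \eqref{eq:extremal},
any four subsets $Y_i \subseteq X$ satisfy
\begin{equation}\label{eq:four}
  E(Y_1,Y_2,Y_3,Y_4) \le E(X) \prod_{i=1}^4 (|Y_i|/|X|)^{(3-\eps)/4} .
\end{equation}
We apply this twice.

\subsection{Splitting by one character}

The first application is a relative of \cite[Lemma 3.8]{manners}.

\begin{lemma}\label{lem:bias}
For every $\xi \ne 0$ we have $\widehat\mu(\xi)^2 \le 3\eps$.
\end{lemma}

\begin{proof}
Split $X$ according to the parity of $\xi \cdot x$, into parts of densities $p$
and $q$. Both are non-empty, because $X$ contains $0$ and generates $\ZZ^d$. Put
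$t = \sqrt{pq} \in (0,1/2]$.

A solution of $x_1+x_2=x_3+x_4$ has an even number of terms in each part.
Summing \eqref{eq:four} over the eight possible patterns gives
\[
  1 \le p^{3-\eps} + q^{3-\eps} + 6t^{3-\eps} .
\]
Apply the AM--GM inequality $u^{3-\eps} \le (1-\eps)u^3 + \eps u^2$ to each
term. As $p^3+q^3 = 1-3t^2$ and $p^2+q^2 = 1-2t^2$, we get
\[
  1 \le (1-\eps)(1-3t^2+6t^3) + \eps(1+4t^2),
\]
that is, $3(1-\eps)(1-2t) \le 4\eps$. Hence
$\widehat\mu(\xi)^2 = (p-q)^2 = 1-4t^2 \le 2(1-2t) \le 3\eps$.
\end{proof}

\subsection{The energy of the large classes}

\begin{proposition}\label{prop:large}
Let $\tau > 0$, and let $X_{\mathrm{big}}$ be the union of the $X_\omega$ with
$\mu(\omega) > \tau$. Then
\[
  E(X_{\mathrm{big}}) \le \tau^{-\eps}\big(2^{-d}\tau^{-1} + 3\eps\big) E(X) .
\]
\end{proposition}

\begin{proof}
Let $S = \{\omega \colon \mu(\omega) > \tau\}$, so that $|S| \le 1/\tau$. The
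sums in the next display run over $\omega_1,\dots,\omega_4 \in S$ with
$\omega_1+\dots+\omega_4=0$, and $\mu_i$ stands for $\mu(\omega_i)$. Applying
\eqref{eq:four} to the sets $X_{\omega_i}$, we have
\[
  \frac{E(X_{\mathrm{big}})}{E(X)}
  \le \sum (\mu_1\mu_2\mu_3\mu_4)^{(3-\eps)/4}
  \le \tau^{-\eps} \sum (\mu_1\mu_2\mu_3\mu_4)^{3/4}
  \le \tau^{-\eps} \sum \mu_1\mu_2\sqrt{\mu_3\mu_4} .
\]
The last step uses symmetry and
$2(\mu_1\mu_2\mu_3\mu_4)^{3/4} \le
 \mu_1\mu_2\sqrt{\mu_3\mu_4} + \mu_3\mu_4\sqrt{\mu_1\mu_2}$.

Put $g = 1_S\sqrt{\mu}$. Letting $\omega_1,\omega_2$ range over all of
$\FF_2^d$, we see that the final sum is at most
\[
  2^{-d} \sum_\xi \widehat\mu(\xi)^2\, \widehat g(\xi)^2 .
\]
The term $\xi=0$ contributes at most $2^{-d}|S| \le 2^{-d}\tau^{-1}$, by
Cauchy--Schwarz. By Lemma \ref{lem:bias} and Parseval's identity, the other
terms contribute at most $3\eps \sum_\omega g(\omega)^2 \le 3\eps$.
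\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

Set $\eps = 1/(100\log_2 K) \le 1/100$, and choose a non-empty $X \subseteq A$
maximizing $E(X)/|X|^{3-\eps}$. Then \eqref{eq:extremal} holds, and comparison
with $A$ gives
\[
  1 \ge \frac{E(X)}{|X|^3} \ge \frac1K \left(\frac{|A|}{|X|}\right)^{\eps} .
\]
Thus $|X| \ge K^{-1/\eps}|A|$, which is the required size, and also
$E(X) \ge |X|^3/K$.

Let $d = \dim(X)$, and replace $X$ by a \freiman{} isomorphic copy in $\ZZ^d$
with affine span $\RR^d$. This preserves the size and energy of every subset.
Translate so that $0 \in X$. The group generated by $X$ is then free of rank
$d$, and we identify it with $\ZZ^d$. We are now in the setting of this section.

Take $\tau = (64K)^{-4}$. Proposition \ref{prop:small}, with $n=|X|$ and
$\lambda = 1/(64K)$, gives
\[
  E(X \setminus X_{\mathrm{big}}) \le \frac{|X|^3}{16K} \le \frac{E(X)}{16} .
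\]
So $E(X_{\mathrm{big}}) \ge E(X)/16$, by the triangle inequality in
\eqref{eq:holder}. Since $\tau^{-1} = 2^{24}K^4 \le K^{28}$, we have
$\tau^{-\eps} \le 2^{0.28} < 5/4$. Proposition \ref{prop:large} now yields
\[
  \frac1{16} \le \frac54 \left(2^{-d}\tau^{-1} + \frac{3}{100}\right) .
\]
Therefore $2^d \le 50\tau^{-1} < 2^{30}K^4$, as required. \qed

\begin{remark}\label{rem:small}
The statement in \cite{manners} asks for $\dim(X) = O(\log K)$ and
$|A|/|X| \ll \exp(O(\log^2 K))$ for every $K \ge 1$. This is trivial if $|A|=1$.
Otherwise let $a_1 < \dots < a_n$ be the elements of $A$. If $a+a' = a_i+a_j$
then $a \le a_i$ or $a' < a_j$, so
\[
  E(A) \le \sum_{i,j} \min(n,\, i+j-1) = n^3 - \frac{n^3-n}{6} \le \frac78 n^3 .
\]
Hence $K \ge 8/7$, and the range $K<2$ follows from the case $K=2$.
\end{remark}

\appendix

\section{Polynomial bounds by adding Gaussian noise}\label{app:poly}

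Here we prove Theorem \ref{thm:poly}. By the Balog--Szemer\'edi--Gowers theorem
\cite[Section 2.5]{tao-vu}, it also improves the density in Theorem
\ref{thm:main} to $K^{-O(1)}$, with other constants in the dimension bound.

Write $H$ for Shannon entropy. For independent finitely supported random
vectors, put
\[
  \delta(Y_1,Y_2) = H(Y_1+Y_2) - \tfrac12 H(Y_1) - \tfrac12 H(Y_2) \ge 0 .
\]

\begin{proposition}\label{prop:entropy}
If $Y_1,Y_2$ are independent and finitely supported in $\RR^d$, then there is a
subspace $W$ such that
\[
  \dim W + H(Y_1 \bmod W) + H(Y_2 \bmod W) \le 160\,\delta(Y_1,Y_2) .
\]
\end{proposition}

The tools come from work on the entropy power inequality. Expressing an entropy
deficit through estimation errors follows Verd\'u and Guo \cite{verdu-guo}, and
Eldan and Mikulincer \cite{eldan-mikulincer} relate such deficits to conditional
covariances. The Hermite calculation below is of a kind used by Brown
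\cite{brown}, and the recursion for $S_j$ resembles the state evolution of
\cite{dmm}.

Let $Z$ be a standard Gaussian vector independent of a finitely supported vector
$Y$. For a positive semidefinite matrix $S$, let $I_Y(S)$ be the mutual
information between $Y$ and $S^{1/2}Y+Z$, and put
\[
  M_Y(S) = \EE \operatorname{Cov}(Y \mid S^{1/2}Y+Z) .
\]
Thus $\theta^T M_Y(S)\theta$ is the least mean square error in estimating
$\theta\cdot Y$ from this observation. If $S \succ 0$, it is equivalent to
observe $Y + S^{-1/2}Z$. Further independent noise cannot help, so $M_Y$ is
decreasing for the semidefinite order $\preceq$. Also $I_Y(0)=0$, and the mutual
information tends to $H(Y)$ as the covariance of the noise tends to $0$.

We quote the matrix I-MMSE formula \cite{gsv,rpd}: the function $I_Y$ is
continuous, and for $S \succ 0$ its gradient with respect to the trace inner
product is
\begin{equation}\label{eq:immse}
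  \nabla I_Y(S) = \tfrac12 M_Y(S) .
\end{equation}
Set
\[
  I = I_{Y_1}+I_{Y_2}, \qquad M = M_{Y_1}+M_{Y_2}, \qquad
  R(S) = M_{Y_1+Y_2}(S/2) - M(S) .
\]

\begin{lemma}\label{lem:halving}
For $S \succ 0$ we have $R(S) \succeq 0$, and
\begin{align}
  M(S/2) &\preceq 2M(S) + 2R(S), \label{eq:crude} \\
  M(S/2) &\preceq M(S) + 8R(S) + M(S)\,S\,M(S) . \label{eq:fine}
\end{align}
\end{lemma}

\begin{proof}
Let $U_i = Y_i + S^{-1/2}Z_i$, where $Z_1,Z_2$ are standard Gaussians
independent of each other and of $(Y_1,Y_2)$. Fix $\theta \in \RR^d$ and put
\[
  a_i = \EE[\theta\cdot Y_i \mid U_i], \qquad
  b = \EE[\theta\cdot(Y_1+Y_2) \mid U_1+U_2], \qquad r = a_1+a_2-b .
\]
The noise in $U_1+U_2$ has covariance $(S/2)^{-1}$, and
$a_1+a_2 = \EE[\theta\cdot(Y_1+Y_2) \mid U_1,U_2]$. By Pythagoras,
$\theta^T R(S)\theta = \EE r^2 \ge 0$.

Knowing $(U_1+U_2,Y_2)$ amounts to knowing $Y_1 + S^{-1/2}(Z_1+Z_2)$ and the
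independent variable $Y_2$. So every estimator of $\theta\cdot Y_1$ from these
data has mean square error at least $\theta^T M_{Y_1}(S/2)\theta$. The estimator
$b - \theta\cdot Y_2$ shows that $M_{Y_1}(S/2) \preceq M(S)+R(S)$. Adding the
same bound for $Y_2$ gives \eqref{eq:crude}.

For \eqref{eq:fine}, put $e_i = a_i - \EE[a_i \mid Y_i]$ and use the estimator
$b - \EE[a_2 \mid Y_2]$. Its error is $(\theta\cdot Y_1 - a_1) + (r-e_2)$. The
two brackets are orthogonal, since the second is a function of $(U_1,Y_2,Z_2)$.
Adding the resulting bound to its counterpart for $Y_2$, we obtain
\begin{equation}\label{eq:estimator}
  \theta^T\big(M(S/2)-M(S)\big)\theta
  \le 4\,\EE r^2 + 2\,\EE(e_1^2+e_2^2) .
\end{equation}

Now condition on $Y_1,Y_2$. Then $e_i = F_i(Z_i)$ for functions $F_i$ of mean
zero, and $r$ differs from $e_1+e_2$ by a function of $N = (Z_1+Z_2)/\sqrt2$.
Let $F_{ij}$ be the component of degree $j \ge 1$ in the Hermite expansion of
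$F_i$. Mehler's formula states that
$\EE[F_{ij}(Z_i) \mid N] = 2^{-j/2}F_{ij}(N)$. Hence, with norms in Gaussian
$L^2$,
\begin{align*}
  \EE[r^2 \mid Y_1,Y_2]
  &\ge \|F_1\|^2 + \|F_2\|^2 - \sum_{j \ge 1} 2^{-j}\|F_{1j}+F_{2j}\|^2 \\
  &\ge \tfrac12\big(\|F_1\|^2+\|F_2\|^2\big) - \langle F_{11},F_{21}\rangle .
\end{align*}
The last inner product is
$\EE[a_1Z_1 \mid Y_1] \cdot \EE[a_2Z_2 \mid Y_2]$. By independence its average
is $u_1\cdot u_2$, where $u_i = \EE[a_iZ_i]$. Thus
\begin{equation}\label{eq:hermite}
  \EE(e_1^2+e_2^2) \le 2\,\EE r^2 + 2u_1\cdot u_2
  \le 2\,\EE r^2 + \tfrac12|u_1+u_2|^2 .
\end{equation}
Finally, $\theta\cdot Y_i$ is orthogonal to $Z_i$, and $\theta\cdot Y_i - a_i$
is orthogonal to functions of $U_i$. So
\[
  S^{-1/2}u_i = \EE[(\theta\cdot Y_i - a_i)(Y_i-U_i)] = M_{Y_i}(S)\theta .
\]
Therefore $|u_1+u_2|^2 = \theta^T M(S)SM(S)\theta$, and \eqref{eq:fine} follows
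from \eqref{eq:estimator} and \eqref{eq:hermite}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Write $\delta = \delta(Y_1,Y_2)$. After translating and passing to a subspace,
we may assume that both supports contain $0$ and that together they span
$\RR^d$. Then $M(S)$ is always positive definite, since no noisy observation
excludes any point of the supports. Define
\[
  G(S) = 16 I_{Y_1+Y_2}(S/2) - 6I(S) - 2I(S/2) .
\]
Then $G(0)=0$ and $G(t\Id) \to 16\delta$ as $t \to \infty$. By \eqref{eq:immse},
\[
  \nabla G(S) = M(S) + 4R(S) - \tfrac12 M(S/2) .
\]
This is positive semidefinite by \eqref{eq:crude}, so $G \le 16\delta$
everywhere. If $M(S) \preceq \frac12 S^{-1}$, then
$M(S)SM(S) \preceq \frac12 M(S)$, and \eqref{eq:fine} gives the stronger bound
\begin{equation}\label{eq:gradient}
  \nabla G(S) \succeq \tfrac14 M(S) = \tfrac12 \nabla I(S) .
\end{equation}

Set $S_0=0$ and $S_{j+1} = \frac12 M(S_j)^{-1}$. As $M$ is decreasing, induction
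shows that $S_j \preceq S_{j+1}$. For $S \succ 0$ on the segment from $S_j$ to
$S_{j+1}$ we have
\[
  M(S) \preceq M(S_j) = \tfrac12 S_{j+1}^{-1} \preceq \tfrac12 S^{-1} .
\]
Integrating \eqref{eq:gradient} along these segments gives
$I(S_j) \le 2G(S_j) \le 32\delta$ for all $j$.

The noise covariances $S_j^{-1}$, $j \ge 1$, decrease to a limit
$\Gamma \succeq 0$. Let $W$ be the range of $\Gamma$. Modulo $W$ the noise tends
to zero, so the data processing inequality gives
\[
  H(Y_1 \bmod W) + H(Y_2 \bmod W) \le \lim_j I(S_j) \le 32\delta .
\]
Next, integrating \eqref{eq:immse} along the segment from $0$ to $S_j$, we find
\[
  32\delta \ge I(S_j) \ge \tfrac12 \tr\big(S_jM(S_j)\big)
  = \tfrac14 \tr(S_jS_{j+1}^{-1}) \ge \tfrac14 \tr(S_j\Gamma) .
\]
For $\eta>0$ and $j$ large, $S_j \succeq (\Gamma+\eta\Id)^{-1}$. Hence
$\tr((\Gamma+\eta\Id)^{-1}\Gamma) \le 128\delta$, and letting $\eta \to 0$ gives
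$\dim W \le 128\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
For non-empty $B_1,B_2 \subseteq A$, let $\delta(B_1,B_2)$ mean
$\delta(Y_1,Y_2)$ with $Y_i$ uniform on $B_i$. Choose $B_1,B_2$ to minimize
\[
  \delta(B_1,B_2) + \frac1{200}\log\frac{|A|^2}{|B_1||B_2|} .
\]
Both terms are non-negative, and the value at $(A,A)$ is at most $\log K$. So
$\delta(B_1,B_2) \le \log K$, and $X = B_1 \cup B_2$ has at least $K^{-100}|A|$
elements. Identify $X$ with a \freiman{} isomorphic copy whose affine span is
$\RR^d$, where $d=\dim(X)$. This preserves $\delta$ on pairs of subsets.

For a subspace $W$, write $\bar Y_i = Y_i \bmod W$ and
$h(W) = H(\bar Y_1)+H(\bar Y_2)$. Let $B_i' = B_i \cap (Y_i+W)$ be the random
fibers, so that $\EE\log(|B_i|/|B_i'|) = H(\bar Y_i)$. As in
\cite[Proposition 1.4]{gmt}, the chain rule gives
$H(Y_1+Y_2) \ge H(\bar Y_1+\bar Y_2) + H(Y_1+Y_2 \mid \bar Y_1,\bar Y_2)$, that
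is,
\[
  \delta(B_1,B_2) \ge \delta(\bar Y_1,\bar Y_2) + \EE\,\delta(B_1',B_2') .
\]
By minimality, $\EE\,\delta(B_1',B_2') \ge \delta(B_1,B_2) - h(W)/200$. Hence
$\delta(\bar Y_1,\bar Y_2) \le h(W)/200$.

Now choose $W$ to minimize $\dim W + h(W)$, which takes finitely many values. By
Proposition \ref{prop:entropy}, the minimum is at most $160\log K$. The same
proposition, applied in $\RR^d/W$, gives $W' \supseteq W$ with
\[
  \dim W' - \dim W + h(W') \le \tfrac45 h(W) .
\]
By the choice of $W$, this forces $h(W)=0$. So $X$ lies in two cosets of $W$,
and $d \le \dim W + 1 \le 160\log K + 1$.
\end{proof}

\end{document}
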